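# Near-Optimal Allocation of Replicates for Calibration of Stochastic Simulation Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calibrating a noisy simulation model with a Gaussian process emulator requires deciding how many further runs to spend at each parameter in the design. The existing answer is a square-root rule, obtained by linearizing the integrated variance of the posterior and ignoring integrality. This article treats the problem without these approximations. The expected integrated variance is not convex in the allocation, but we show that it is always within a factor $1.0839\ldots$ of an explicit convex function, and that this constant is optimal. Randomized rounding then gives, in polynomial time, an integer allocation within $9/8+\varepsilon$ of the global optimum in expectation, for every batch size, kernel, noise level and number of outputs. The factor $9/8$ is optimal among rules based on approximate emulator variances and their derivatives. Approximation within $1.01$ is NP-hard, and if the emulator mean is held fixed, so is approximation within any constant.

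## 1 Introduction

A stochastic simulation model returns a different output each time it is run, so calibrating it against field data takes many runs. When runs are expensive, a Gaussian process (GP) emulator summarizes them and guides the next batch. Part of that decision concerns replication: how many additional runs should each parameter already in the design receive?

For global prediction, the usual criterion is the integrated mean squared error (IMSE). Ankenman et al. (2010) approximate its minimizer by a square-root rule, Chen and Zhou (2017) apply such a rule sequentially, and Binois et al. (2019) choose between replication and exploration one run at a time. For calibration, a more relevant criterion is the integrated variance (IVAR) of the unnormalized posterior (Järvenpää et al., 2021; Sürer et al., 2024).

The closest work to ours is Sürer (2025), whose Theorem 3.2 gives a square-root rule for IVAR. That rule holds the emulator mean fixed, assumes that the batch barely perturbs the kernel matrix, and drops the integer constraint. It can also request fewer replicates than have already been run, which is repaired afterwards. Its distance from the optimum is not bounded. Sürer (2026) averages over the unseen output of a replicate instead of fixing the mean, but acquires one run at a time.

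Guarantees are known when the target is linear in the latent process, because the continuous problem is then convex. Rounding gives $(1+\varepsilon)$-approximations once the budget is large relative to the dimension or effective dimension (Dereziński et al., 2020; Allen-Zhu et al., 2021; Nikolov et al., 2022). For arbitrary budgets, Mussmann (2026) shows that greedy selection is within a factor $h+1.582$, where $h$ is the largest initial leverage. These results do not apply to IVAR, since the likelihood is nonlinear in the simulation output. For nonlinear targets the value of information need not be concave (Radner and Stiglitz, 1984; Frazier and Powell, 2010). We know of no earlier approximation guarantee for IVAR.

We show that this failure of concavity costs at most a universal factor, which we determine exactly. This leads to a square-root rule that needs no smallness assumption, and to an integer allocation within $9/8+\varepsilon$ of the optimum. One would most like an efficient rule that is exactly optimal. We prove that none exists unless P = NP, and that $9/8$ is the best possible factor for rules that use approximate variances and derivatives.

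Section 2 reviews the setting. Section 3 states the results, Section 4 illustrates how the linearized rule can fail, and Section 5 concludes. Proofs are in the Supplementary Material.

## 2 Review

### 2.1 Batch Replication

We consider one stage of a sequential design. The model has been run $a_i\ge1$ times at each of the parameters $\vartheta_1,\dots,\vartheta_n$. A run at $\vartheta_i$ returns $\eta(\vartheta_i)\in\mathbb R^d$ plus independent Gaussian noise, with variance $r_{ji}>0$ in coordinate $j$.

An allocation $x$ adds $x_i$ runs at $\vartheta_i$, and we write $m=a+x$. It is *feasible* if its entries are nonnegative integers with $\sum_i x_i\le b$, where $b\ge1$ is the batch size. We also use fractional allocations, for which the new average at $\vartheta_i$ has noise variances $r_{ji}/x_i$. Let
$$\mathcal X=\Big\{x\in[0,\infty)^n:\sum_i x_i=b\Big\}.$$

### 2.2 Calibration

The field data satisfy $y\sim N(\eta(\theta),\Sigma)$, where $\Sigma$ is any positive definite matrix. With prior density $p$, the unnormalized posterior is
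$$\tilde p(\theta)=p(\theta)\,f_{\mathcal N}(y;\eta(\theta),\Sigma),$$
where $f_{\mathcal N}(\cdot;\mu,C)$ is the $N(\mu,C)$ density. As in Sürer (2025), integrals over $\theta$ are replaced by sums over a finite set $\Theta_{\rm ref}$. Our upper bounds on the criterion are proved for each $\theta$ separately, so they also hold for integrals.

### 2.3 Emulator

The coordinates $\eta_j$ have independent GP priors with arbitrary kernels $k_j$ satisfying $k_j(\theta,\theta)>0$. Kernels and noise variances are treated as known. Let $K_j$ be the kernel matrix of the design, and let $\mathbf k_j(\theta)$ be the vector of covariances between $\theta$ and the design. After allocation $x$, the kriging weights and predictive variance are
$$u_j(\theta,x)=\{K_j+\operatorname{diag}_i(r_{ji}/m_i)\}^{-1}\mathbf k_j(\theta),\qquad \varsigma_j^2(\theta,x)=k_j(\theta,\theta)-\mathbf k_j(\theta)^\top u_j(\theta,x).$$
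Given the current data, $\eta(\theta)\sim N(\mu(\theta),S(\theta))$ with $S(\theta)=\operatorname{diag}_j\varsigma_j^2(\theta,0)$. The fractions of variance that the batch leaves and removes are
$$s_j(\theta,x)=\varsigma_j^2(\theta,x)/\varsigma_j^2(\theta,0),\qquad \rho_j(\theta,x)=1-s_j(\theta,x).$$

## 3 Integrated Variance for Replication

Our criterion is the variance expected to remain after the batch,
$$U(x)=\sum_{\theta\in\Theta_{\rm ref}}\mathbb E\big[\operatorname{Var}\{\tilde p(\theta)\mid\text{current data, batch}\}\,\big|\,\text{current data}\big].$$
We assume $U(0)>0$ and write OPT for its minimum over feasible allocations. Sürer (2025) uses this criterion for exploration. For replication, that paper substitutes the *frozen* criterion $U_{\rm fr}$, which updates the emulator variances but keeps the mean at $\mu(\theta)$. Theorem 3.6 shows that this substitution makes the problem harder.

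For $\alpha\in\{0,1,2,\dots\}^d$, write $\rho^\alpha=\prod_j\rho_j^{\alpha_j}$. The closed form below is the one in Lemma 3.3 of Sürer (2025), applied to a batch. The series is the classical Hermite expansion.

**Lemma 3.1.** *For $\rho\in[0,1]^d$ and $R=\operatorname{diag}(\rho)$, let*
$$G_\theta(\rho)=p(\theta)^2\,\frac{f_{\mathcal N}\big(y;\mu(\theta),\frac12\{\Sigma+S(\theta)+S(\theta)R\}\big)}{2^d\pi^{d/2}\,|\Sigma+S(\theta)-S(\theta)R|^{1/2}}.\tag{1}$$
*Then $G_\theta(\rho)=\sum_\alpha c_\alpha(\theta)\rho^\alpha$ with $c_\alpha(\theta)\ge0$, and*
$$U(x)=\sum_\theta\{G_\theta(\mathbf 1)-G_\theta(\rho(\theta,x))\}=\sum_{\theta,\alpha}c_\alpha(\theta)\{1-\rho(\theta,x)^\alpha\}.\tag{2}$$

### 3.1 Convex Relaxation

A term of high degree in (2) stays nearly flat until enough runs have been spent, so $U$ is not convex. We replace that flat stretch by a tangent. Define
$$\Pi(\ell)=\begin{cases}e^{-\ell},&0\le\ell\le1,\\ 1/(e\ell),&1\le\ell\le\infty,\end{cases}\qquad \lambda_j(\theta,x)=\Pi^{-1}(\rho_j(\theta,x)),\qquad \ell_\alpha=\sum_j\alpha_j\lambda_j,$$
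with $0\cdot\infty=0$. The relaxed criterion is
$$F(x)=\sum_{\theta,\alpha}c_\alpha(\theta)\{1-\Pi(\ell_\alpha(\theta,x))\}.\tag{3}$$
Thus the product in (2) is replaced by the Archimedean copula generated by $\Pi$. Terms of degree one are unchanged.

**Theorem 3.2.** *The function $F$ is convex and nonincreasing on $[0,\infty)^n$, and*
$$F(x)\le U(x)\le\gamma F(x),\qquad \gamma=\max_{\ell\ge1}\frac{1-e^{-\ell}}{1-1/(e\ell)}=1.0839\ldots$$
*For every $\gamma'<\gamma$, there is an instance in which no convex function $F'$ satisfies $F'\le U\le\gamma'F'$ on $\mathcal X$.*

The minimizers of $F$ obey an exact square-root law. Let $\psi=-\Pi'$ and
$$C_i(x)=\sum_{\theta,j}\frac{r_{ji}\,u_{ji}(\theta,x)^2}{\varsigma_j^2(\theta,0)\,\psi(\lambda_j)}\sum_\alpha c_\alpha(\theta)\,\alpha_j\,\psi(\ell_\alpha).\tag{4}$$

**Corollary 3.3.** *Let $x\in\mathcal X$ have $\rho_j(\theta,x)>0$ for all $j$ and $\theta$. Then $x$ minimizes $F$ on $\mathcal X$ if and only if, for some $\nu>0$,*
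$$a_i+x_i=\max\big\{a_i,\ \nu\sqrt{C_i(x)}\big\},\qquad i=1,\dots,n.$$
*In that case $U(x)\le\gamma\min_{\mathcal X}U$.*

The factor $r_{ji}u_{ji}^2$ also appears in the rule of Sürer (2025), where it is evaluated at $x=0$. Here it is evaluated at the final allocation. The weights $C_i$ are always nonnegative, and past allocations are respected automatically.

### 3.2 Integer Allocation

Algorithm 1 combines the relaxation with independent randomized rounding (Raghavan and Thompson, 1987).

> **Algorithm 1: Allocation of $b$ replicates**
>
> 1. Compute $x\in\mathcal X$ with $F(x)\le(1+\varepsilon)\min_{\mathcal X}F$.
> 2. Independently for each $i$, set $X_i=\lfloor x_i\rfloor+1$ with probability $x_i-\lfloor x_i\rfloor$, and $X_i=\lfloor x_i\rfloor$ otherwise.
> 3. While more than $b$ new runs are assigned, delete one of them uniformly at random. If fewer than $b$ are assigned, add the rest anywhere. Return the result $\hat X$.

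With $a_{\min}=\min_i a_i$, put
$$\kappa=1+\frac1{4a_{\min}(a_{\min}+1)}\le\frac98,\qquad \beta=1+\frac{\sqrt b}{2(b+1)}.$$
Running time counts arithmetic operations and evaluations of $\exp$, $\log$ and square roots. The following is our main result.

**Theorem 3.4.** *For every instance and every $\varepsilon\in(0,1)$, Algorithm 1 runs in time polynomial in $n,d,b,|\Theta_{\rm ref}|$ and $1/\varepsilon$. It returns a feasible allocation with*
$$\mathbb E\,U(\hat X)\le(1+\varepsilon)\,\beta\,\min\{9/8,\ \gamma\kappa\}\cdot\mathrm{OPT}.$$
*Consequently, for each fixed $\varepsilon>0$, the factor $9/8+\varepsilon$ is attainable in polynomial time for all batch sizes.*

The last claim follows by enumerating all allocations when $b\le\varepsilon^{-2}$, since $\beta\le1+\varepsilon/2$ otherwise. Without enumeration, $9\beta/8$ is below $1.41$ for every $b$. For the batch sizes $8,16,32,64$ of Sürer (2025), it is below $1.31,1.26,1.23,1.20$.

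The two losses in Theorem 3.4 do not compound: the factor $9/8$, which rounding can lose even for a linear target, also absorbs $\gamma$. For IMSE, all terms have degree one, so $F=U$ and the same proof gives the factor $(1+\varepsilon)\beta\kappa$.

### 3.3 Limits of Approximation

A *first-order rule with tolerance $\delta$* knows $a,b,y,\Sigma,p,\mu(\cdot)$ and $S(\cdot)$, and learns about the kernels only through queries. A query at $x\ge0$ returns all the numbers $s_j(\theta,x)$, $\rho_j(\theta,x)$ and $\partial\rho_j(\theta,x)/\partial x_i$, each correct within a factor $e^{\pm\delta}$. Square-root, greedy, exchange and gradient rules are of this kind when their inputs carry such errors.

**Theorem 3.5.** *For small $\delta$, Algorithm 1 can be run as a first-order rule with polynomially many queries, losing a further factor $1+O(\delta)$. Conversely, for all $\delta,\varepsilon>0$ there is $c>0$ such that the following holds for all large even $n$. For every first-order rule making at most $e^{cn}$ queries, possibly at random, there are an instance with $b=n/2$ and admissible answers for which its output has $\mathbb E\,U\ge(9/8-\varepsilon)\,\mathrm{OPT}$.*

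With unrestricted access to the kernel, a constant loss is still unavoidable.

**Theorem 3.6.** *Suppose that P ≠ NP. Even when $d=|\Theta_{\rm ref}|=1$ and all $a_i=1$, no polynomial-time algorithm always returns a feasible allocation that*

1. *minimizes $U$ within a factor $1.01$;*
2. *minimizes $U_{\rm fr}$ within a constant factor; or*
3. *maximizes the reduction $U(0)-U(x)$ within a constant factor.*

Parts 2 and 3 explain the form of Theorem 3.4. No comparable guarantee is possible for the frozen criterion or for the reduction in variance.

### 3.4 Correlated Outputs and Other Targets

Weaker constants hold in much greater generality. Let the latent values form any finite-dimensional Gaussian vector. Let each run at $\vartheta_i$ observe a fixed linear function of this vector with independent Gaussian noise, and keep $a_i\ge1$. Let $U$ be the sum of the expected posterior variances of finitely many square-integrable functions of the vector. This covers correlated outputs, correlated noise within a run, and the normalized posterior on $\Theta_{\rm ref}$.

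**Proposition 3.7.** *In this setting there is a convex nonincreasing function $F^\circ$ such that*
$$F^\circ(x)\le U(x)\le1.3\,F^\circ(x),\qquad U(\lfloor x\rfloor)\le2F^\circ(x).$$
*In particular, rounding down a minimizer of $F^\circ$ on $\mathcal X$ gives a feasible allocation within a factor $2$ of the optimum.*

We make no claim about the cost of minimizing $F^\circ$.

## 4 Illustration

The linearized rule can leave far too much variance even when its own assumption holds. Take $d=1$, $n=2$, $a_i=r_{1i}=1$, and one reference point $\theta$. For $0<\epsilon\le1/4$, let the prior precision of the two latent design values be
$$Q=\epsilon\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\text{and let}\qquad \eta(\theta)=w_1\eta(\vartheta_1)+w_2\eta(\vartheta_2),\quad w=(1+2\epsilon,\ \epsilon)^\top.$$
With $M=\operatorname{diag}(m)$, we have $\varsigma^2(\theta,x)=w^\top(M+Q)^{-1}w$ and $u(\theta,x)=M(M+Q)^{-1}w$.

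Theorem 3.2 of Sürer (2025) assumes that $\Delta V\,K(a)^{-1}$ is small. Here $\Delta V$ is the change in the noise matrix and $K(a)=Q^{-1}+I$. This product has norm at most $3\epsilon$ for every allocation, and $\Delta V$ itself can be made small by changing units.

Since $u(\theta,0)=(1,0)^\top$, the linearized rule assigns the whole batch to $\vartheta_1$. For even $b$,
$$\varsigma^2(\theta,(b,0))\ge\frac{\epsilon^2}{1+2\epsilon},\qquad \varsigma^2(\theta,(b/2,b/2))\le\frac{\|w\|^2}{1+b/2}.$$
The ratio of these variances is at least $\epsilon^2b/7$. Now take $\Sigma=\sigma^2$ and $y-\mu(\theta)=\sigma$. As $\sigma\to\infty$, both $U$ and $U_{\rm fr}$ become proportional to $\varsigma^2$, by the delta method. So for large $\sigma$ the rule loses a factor of at least $\epsilon^2b/8$ under either criterion.

The rule does remove most of the initial variance here, but it misses that $\vartheta_2$ becomes the bottleneck during the batch. A loss of order $b$ is the worst possible for $U$, because every feasible allocation has $U(0)/(1+b)\le U(x)\le U(0)$.

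## 5 Conclusion

The replication problem for IVAR can be solved within $9/8+\varepsilon$ without linearizing, freezing the mean, or relaxing integrality. The constant $\gamma$ is optimal for convex approximation, and $9/8$ is optimal for first-order rules.

The best factor attainable by an unrestricted polynomial-time algorithm remains undetermined; our bounds place it between $1.01$ and $9/8$. The lower bounds use general kernels, so a fixed kernel family in low dimension may allow more. The guarantees concern a single stage with known hyperparameters, and we have neither optimized the running time nor tested the method numerically. The proof of Theorem 3.2 also permits $a_i=0$, so it covers fractional batches that mix exploration with replication. Rounding such batches is a natural next problem.

# Supplementary Material

## A Emulator Identities and Proof of Lemma 3.1

Fix $j$ and $\theta$ and omit them from the notation. Let $q(u)\ge0$ be the prior variance of $\eta(\theta)-\sum_iu_i\eta(\vartheta_i)$. Kriging minimizes mean squared error, so
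$$\varsigma^2(x)=\min_u\Big\{q(u)+\sum_i\frac{r_iu_i^2}{m_i}\Big\},\tag{A.1}$$
with minimizer $u(x)$. Hence $s$ is positive and nonincreasing, $s\ge1/(1+b)$ when $\sum_ix_i\le b$, and
$$\frac{\partial\rho}{\partial x_i}=\frac{r_iu_i(x)^2}{m_i^2\,\varsigma^2(0)}.\tag{A.2}$$

Write the centered values of $\eta(\theta)$ and $\eta(\vartheta_i)$ as $l_0^\top W$ and $l_i^\top W$, with $W$ standard normal. Then $\varsigma^2(x)=l_0^\top J^{-1}l_0$, where $J=I+\sum_im_il_il_i^\top/r_i$. By the Cauchy–Schwarz inequality,
$$1/\varsigma^2(x)=\min\{w^\top Jw:\ l_0^\top w=1\}.$$
This is a minimum of affine functions of $x$, so $1/s$ is concave. This fact is standard in optimal design (Pukelsheim, 1993).

For the lemma, condition on the current data. The variables $Z_j=\{\eta_j(\theta)-\mu_j(\theta)\}/\varsigma_j(\theta,0)$ are independent and standard normal. Write
$$Z_j=\sqrt{\rho_j}\,Z_j'+\sqrt{1-\rho_j}\,Z_j'',$$
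where all $Z'_j,Z''_j$ are independent standard normals and $\sqrt{\rho_j}Z'_j=\mathbb E[Z_j\mid\text{batch}]$. Expand $\tilde p(\theta)=\sum_\alpha\hat c_\alpha h_\alpha(Z)$ in orthonormal Hermite polynomials, and put $c_\alpha=\hat c_\alpha^2$. Mehler's formula $\mathbb E[h_\alpha(Z)\mid Z']=\rho^{\alpha/2}h_\alpha(Z')$ gives
$$\mathbb E\big(\mathbb E[\tilde p(\theta)\mid Z']\big)^2=\sum_\alpha c_\alpha\rho^\alpha.$$

On the other hand, $\mathbb E[\tilde p(\theta)\mid Z']=p(\theta)f_{\mathcal N}(y;\mu',C)$, with $C=\Sigma+S-SR$ and $\mu'\sim N(\mu,SR)$. Use
$$f_{\mathcal N}(y;\mu',C)^2=\frac{f_{\mathcal N}(y;\mu',C/2)}{2^d\pi^{d/2}|C|^{1/2}}$$
and average over $\mu'$ to obtain (1). Equation (2) follows from the definition of conditional variance. ∎

## B Proofs of Theorem 3.2 and Corollary 3.3

**Convexity.** The function $\Pi$ is continuously differentiable, convex and strictly decreasing. With $t=1/s_j\ge1$,
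$$T_j:=\frac1{\lambda_j}=\begin{cases}e(1-1/t),&t\le e/(e-1),\\[2pt] 1\big/\log\dfrac t{t-1}=\displaystyle\int_0^1t^w(t-1)^{1-w}\,dw,&t\ge e/(e-1).\end{cases}$$
Both pieces are concave and increasing in $t$, and their derivatives agree at the junction. Since $t$ is concave and nondecreasing in $x$, so is $T_j$. For $\alpha\ne0$, the same holds for
$$T_\alpha:=\frac1{\ell_\alpha}=\min\Big\{\sum_{j:\alpha_j>0}\frac{w_j^2T_j}{\alpha_j}:\ \sum_{j:\alpha_j>0}w_j=1\Big\}.$$
Finally, $\Pi(1/T)$ equals $T/e$ on $[0,1]$ and $e^{-1/T}$ on $[1,\infty)$, so it is concave and increasing in $T$. Thus each $\Pi(\ell_\alpha)$ is concave and nondecreasing in $x$, and $F$ is convex and nonincreasing.

**Comparison with $U$.** The function $-\log\Pi$ is concave and vanishes at $0$, so it is subadditive. This gives $\Pi(\ell_\alpha)\ge\rho^\alpha$. Also $\Pi(\ell)\ge e^{-\ell}$, so $\rho_j\ge e^{-\lambda_j}$. Therefore
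$$1-\Pi(\ell_\alpha)\le1-\rho^\alpha\le1-e^{-\ell_\alpha}\le\gamma\{1-\Pi(\ell_\alpha)\}.$$
Multiply by $c_\alpha(\theta)$ and sum.

**Sharpness.** Let $\Theta_{\rm ref}$ consist of the $n$ design points, with independent latent values of prior variance one. Take $a_i=r_{ji}=1$, $\Sigma=I$, $\mu=0$, $y=\mathbf 1$ and constant $p$. Then $s_j(\vartheta_i,x)=2/(2+x_i)$. Up to a constant factor,
$$U(x)=\sum_i\Big[1-\Big\{G\Big(\frac{x_i}{2+x_i}\Big)\Big/G(1)\Big\}^d\Big],$$
where $G$ is (1) for a single output. It is smooth and strictly increasing on $[0,1]$, with $c:=2G'(1)/G(1)>0$. As $d\to\infty$, the $i$th summand tends to $1$ if $x_i=0$, and to $1-e^{-1/T}$ if $x_i/(cd)\to T>0$.

Fix $k\le n$ and let $b=k\lceil cd\rceil$. The uniform allocation is the average of the allocations that give $\lceil cd\rceil$ runs to each of $k$ points. If a convex $F'$ satisfies $F'\le U\le\gamma'F'$ for all large $d$, Jensen's inequality gives, in the limit,
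$$1-e^{-n/k}\le\gamma'\{1-k/(en)\}.$$
Choosing $n/k$ near the maximizer in the definition of $\gamma$ shows that this fails for $\gamma'<\gamma$. ∎

**Proof of the corollary.** Since $\alpha_j\psi(\ell_\alpha)\le\ell_\alpha\psi(\ell_\alpha)/\lambda_j\le1/\lambda_j$, we may differentiate (3) term by term. From $\Pi(\lambda_j)=\rho_j$ and (A.2),
$$g_i(x):=-\partial F/\partial x_i=C_i(x)/m_i^2.$$
This vector is nonnegative, and it is nonzero because $U(0)>0$ and $\rho_j>0$ forces $u_j\ne0$. By convexity, $x$ is a minimizer exactly when, for some $\nu>0$, all $g_i\le\nu^{-2}$, with equality whenever $x_i>0$. This is the stated rule. The final claim follows from Theorem 3.2. ∎

## C Proof of Theorem 3.4: Rounding

Let $\phi_\kappa(\rho)=\{1-\kappa(1-\rho)\}_+$ and $\phi=\phi_{9/8}$. The next lemma is the reason that convexification costs nothing beyond $9/8$.

**Lemma C.1.** *For all $\ell,\ell'\in[0,\infty]$,*
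$$\phi(\Pi(\ell))\,\phi(\Pi(\ell'))\ge\phi(\Pi(\ell+\ell')).$$

*Proof.* The right side vanishes if $\ell+\ell'\ge9/e$, so assume otherwise. With $u=\Pi(\ell)$ and $v=\Pi(\ell')$, both at least $1/9$, the claim becomes
$$\Pi(\ell+\ell')\le uv+\tfrac18(1-u)(1-v).\tag{C.1}$$
If $\ell+\ell'\le1$, the left side equals $uv$.

If $\ell,\ell'<1<\ell+\ell'$, replace the pair by $(\ell+\ell'-1,\,1)$. This preserves $uv$ and the left side. It increases $u+v$, and hence decreases the right side. By symmetry, it therefore suffices to treat $\ell'\ge1$.

Put $W=e\ell$ and $w=e\ell'$. Then $v=1/w$, and (C.1) is equivalent to
$$(1-u)(9-w)(w+W)\le8W.$$
Since $(9-w)(w+W)\le(9+W)^2/4$, it is enough to prove
$$\{1-\Pi(\ell)\}(9+e\ell)^2\le32e\ell,\qquad0\le\ell\le9/e.\tag{C.2}$$
For $\ell\ge1$, the left side minus the right side equals $(W-3)^2(W-9)/W\le0$.

For $0<\ell\le1$, we show that $(1-e^{-\ell})(9+e\ell)^2/\ell$ is increasing, which reduces (C.2) to the case $\ell=1$. By the partial fraction expansion of $1/(e^\ell-1)$, its logarithmic derivative is
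$$-\frac12+\sum_{k\ge1}\frac{2\ell}{\ell^2+4\pi^2k^2}+\frac2{9/e+\ell}\ \ge\ -\Big(\frac12-\frac\ell{21}\Big)+\frac2{9/e+\ell}.$$
This is positive, because $(1/2-\ell/21)(9/e+\ell)$ increases on $[0,1]$ and is below $1.96$ at $\ell=1$. ∎

We use the inequality of Harris (1960): nondecreasing functions of independent random variables are nonnegatively correlated.

**Step 2 of the algorithm.** With $l=a_i+\lfloor x_i\rfloor$ and $f=x_i-\lfloor x_i\rfloor$,
$$(a_i+x_i)\,\mathbb E\frac1{a_i+X_i}=1+\frac{f(1-f)}{l(l+1)}\le\kappa.$$
Using the weights $u_j(\theta,x)$ in (A.1) at $X$ gives $\mathbb Es_j(X)\le\kappa s_j(x)$. Thus $\mathbb E\rho_j(X)\ge\phi_\kappa(\rho_j(x))$. Each $\rho_j$ is nonnegative and nondecreasing, so Harris's inequality yields
$$\mathbb E\rho(X)^\alpha\ge\prod_j\phi_\kappa(\rho_j(x))^{\alpha_j}.$$
Since $\phi_\kappa\ge\phi$, repeated use of Lemma C.1 bounds this product below by
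$$\phi(\Pi(\ell_\alpha))\ge1-\tfrac98\{1-\Pi(\ell_\alpha)\}.$$
Hence $\mathbb EU(X)\le\frac98F(x)$.

We also have $\phi_\kappa(u)\phi_\kappa(v)\ge\phi_\kappa(uv)$. Indeed, when the right side is positive, the difference is $\kappa(\kappa-1)(1-u)(1-v)$. This gives $\mathbb EU(X)\le\kappa U(x)\le\kappa\gamma F(x)$. Together,
$$\mathbb EU(X)\le\min\{9/8,\gamma\kappa\}\,F(x).\tag{C.3}$$

**Step 3 of the algorithm.** Let $X$ be any integer allocation, and let $m=a+X$. All sums over $i$ below are restricted to $X_i\ge1$. Use the weights $u_j(\theta,X)$ in (A.1) at $X-e_i$. Since $X_i\le m_i-1$,
$$\sum_iX_i\{s_j(X-e_i)-s_j(X)\}\le\frac1{\varsigma_j^2(0)}\sum_i\frac{X_i\,r_{ji}u_{ji}^2}{m_i(m_i-1)}\le s_j(X).$$

Write $\rho^\alpha=\prod_k\rho_{(k)}$, listing $\rho_j$ exactly $\alpha_j$ times. Telescoping the product gives
$$\sum_iX_i\{\rho(X)^\alpha-\rho(X-e_i)^\alpha\}\le\sum_k\{1-\rho_{(k)}(X)\}\prod_{k'\ne k}\rho_{(k')}(X)\le1-\rho(X)^\alpha.$$
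The last inequality says that, among independent trials, exactly one failure is no more likely than at least one. Summing over $\theta$ and $\alpha$,
$$\sum_iX_i\{U(X-e_i)-U(X)\}\le U(X).$$

Deleting one of $N=\sum_iX_i$ runs uniformly therefore multiplies the expected criterion by at most $(N+1)/N$. Adding runs cannot increase it. Hence
$$\mathbb E[U(\hat X)\mid X]\le U(X)\Big\{1+\frac{(N-b)_+}{b+1}\Big\}.$$
The first factor is nonincreasing in $X$ and the second is nondecreasing, so Harris's inequality bounds the expectation by the product of the expectations. Since $\mathbb EN=b$ and $\operatorname{Var}N\le b$, we have $\mathbb E(N-b)_+\le\sqrt b/2$. Thus $\mathbb EU(\hat X)\le\beta\,\mathbb EU(X)$.

Combining this with (C.3) and $\min_{\mathcal X}F\le\mathrm{OPT}$ proves the bound in Theorem 3.4. ∎

## D Proof of Theorem 3.4: Computation

We implement Step 1 with inexact gradients. Fix a small $\delta>0$, and let
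$$F^*=\min_{\mathcal X}F,\qquad \mathcal X_\delta=\{x\in\mathcal X:\ x_i\ge\delta b/n\text{ for all }i\}.$$
On $\mathcal X_\delta$, we have $\rho_j(\theta,x)>0$ unless $\mathbf k_j(\theta)=0$. In that case the terms with $\alpha_j>0$ are constant. So $F$ is differentiable on $\mathcal X_\delta$, and $g=-\nabla F$ is given by (4), divided by $m_i^2$, with such pairs $(j,\theta)$ omitted.

For $\alpha\ne0$, choose $j$ with $\alpha_j\ge1$. Then $1-\Pi(\ell_\alpha)\ge s_j\ge1/(1+b)$ on $\mathcal X$. Next, concavity gives $T_\alpha(tx)\ge tT_\alpha(x)$ for $0<t\le1$, and $1-\Pi$ is concave and vanishes at $0$. These facts give the first two inequalities below, and differentiating the second at $t=1$ gives the third:
$$F^*\ge\frac{U(0)}{1+b},\qquad F(tx)\le\frac{F(x)}t,\qquad x^\top g(x)\le F(x)\le U(0).\tag{D.1}$$

**Approximating the gradient.** For $x\in\mathcal X_\delta$ we compute $\hat g\ge0$ with
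$$(1-\delta)g_i-\tau\le\hat g_i\le(1+\delta)g_i,\qquad \tau=\frac{\delta U(0)}{b(1+b)}.\tag{D.2}$$

Let $h=\delta/\{4(1+b)\}$, and round $\lambda_j$ up to a multiple $k_jh$. Because $\lambda_j\ge s_j\ge1/(1+b)$, this increases each $\ell_\alpha$ by a factor of at most $1+\delta/4$. Since $\psi$ is decreasing and $\ell^2\psi(\ell)$ is nondecreasing, $\psi(\ell_\alpha)$ changes by a factor in $[1-\delta,1]$.

Now discard the terms with $\sum_j\alpha_jk_j>L$, where $L=\lceil n(1+b)/(h\delta^2)\rceil$. These terms have $\ell_\alpha>Lh/2$. As $\Pi(\ell_\alpha)$ is concave, nonnegative and nondecreasing in $x$, its $i$th derivative is at most $\Pi(\ell_\alpha)/x_i$. Their total contribution to $g_i$ is therefore at most
$$U(0)\cdot\frac2{eLh}\cdot\frac n{\delta b}\le\tau.$$

The remaining inner sum in (4) is $\sum_{l\le L}\psi(lh)A_{jl}$, where $A_{jl}$ is the coefficient of $\zeta^l$ in
$$\Big(\rho_j\frac{\partial G_\theta}{\partial\rho_j}\Big)(\zeta^{k_1},\dots,\zeta^{k_d}).$$
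Powers above $L$ are replaced by zero. These coefficients follow from (1) and its derivative by arithmetic on power series truncated at degree $L$. The matrices involved have positive definite constant terms, so Gaussian elimination applies. Square roots and exponentials of series are computed by the usual recursions. The cost is polynomial in $L$ and $d$.

**Optimization.** We use the projected gradient analysis of Zinkevich (2003). The set $\mathcal X_\delta$ has diameter at most $D=\sqrt2\,b$. By (D.1), $\|\hat g\|_2\le B:=2nU(0)/(\delta b)$. Run $K=\lceil\{3n(1+b)/\delta^2\}^2\rceil$ iterations of
$$x^{k+1}=\operatorname{Proj}_{\mathcal X_\delta}\Big\{x^k+\frac D{B\sqrt K}\,\hat g(x^k)\Big\}.$$
For any $x'\in\mathcal X_\delta$, expanding $\|x^{k+1}-x'\|^2$ and telescoping gives
$$\frac1K\sum_k\hat g(x^k)^\top(x'-x^k)\le\frac{DB}{\sqrt K}\le\delta F^*.$$

Take $x'=(1-\delta)x^*+(\delta b/n)\mathbf 1$, where $x^*$ minimizes $F$ on $\mathcal X$. Convexity, (D.1) and (D.2) give
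$$\begin{aligned}
(1-\delta)^{-2}F^*\ge F((1-\delta)x')&\ge F(x^k)+g(x^k)^\top x^k-(1-\delta)\,g(x^k)^\top x'\\
&\ge(1-\delta)F(x^k)-\hat g(x^k)^\top(x'-x^k)-\tau b.
\end{aligned}$$
Averaging over $k$, the mean iterate $\bar x$ satisfies
$$(1-\delta)F(\bar x)\le\{(1-\delta)^{-2}+2\delta\}F^*.$$
Taking $\delta$ to be a small multiple of $\varepsilon$ completes the proof. ∎

## E Proofs of Theorems 3.5 and 3.6

### E.1 A family of instances

Take $n$ even, $b=n/2$, $d=1$ and $a_i=r_{1i}=1$. Use one reference point, with $p(\theta)=1$ and $\mu(\theta)=0$. Let $Q\succeq0$ satisfy $Q\mathbf 1=0$, and let $\epsilon_0>0$. Give the latent design values prior precision $Q+\epsilon_0I$, and set $\eta(\theta)=\sum_i\eta(\vartheta_i)$. With $M=\operatorname{diag}(m)$,
$$\varsigma^2(x)=\mathbf 1^\top z(x),\qquad z(x)=(M+\epsilon_0I+Q)^{-1}\mathbf 1,\qquad S=\frac n{1+\epsilon_0}.$$

Suppose that $\xi\in\{\pm1\}^n$ satisfies $\mathbf 1^\top\xi=0$ and $Q\xi=\omega\xi$. Then $x=(\mathbf 1+\xi)/2$ is feasible. Solving $(M+Q)z=\mathbf 1$ in the span of $\mathbf 1$ and $\xi$ gives
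$$\varsigma^2(x)\le n\Big/\Big(\frac32-\frac1{6+4\omega}\Big).\tag{E.1}$$

Write $\Sigma=\sigma^2$, $t=S/(\sigma^2+S)$ and $\chi=y^2/(\sigma^2+S)$. Formula (1) becomes
$$G(\rho)=G(0)\,(1-t^2\rho^2)^{-1/2}\exp\Big(\frac{\chi t\rho}{1+t\rho}\Big).\tag{E.2}$$
By Lemma 3.1, $G$ is convex, so $G'(0)s\le U\le G'(1)s$. If $y=\sigma$, then $\chi=1-t$, and (E.2) shows that $G'(1)/G'(0)\to1$ as $t\to0$. Hence taking $y=\sigma=Cn$, for a large constant $C$, makes $U$ proportional to $\varsigma^2$ within any prescribed factor greater than one.

### E.2 Proof of Theorem 3.5

For the first claim, a query determines the odds $\rho_j/s_j$ within $e^{\pm2\delta}$. The definition of $\Pi$ gives $|d\log\lambda_j/d\log(\rho_j/s_j)|\le1$. So $\lambda_j$ and $\ell_\alpha$ are known within $e^{\pm2\delta}$, and their values under $\psi$ within $e^{\pm4\delta}$. The remaining factor in $g_i$ is $\partial\rho_j/\partial x_i$, which is queried, and $G_\theta$ is known. Thus (D.2) holds with $O(\delta)$ in place of $\delta$. Steps 2 and 3 need no queries.

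For the converse, we hide a good allocation, as in symmetry arguments for submodular optimization (Vondrák, 2013). Let $\xi$ be a uniformly random sign vector with $\mathbf 1^\top\xi=0$, and let $Q=\omega\xi\xi^\top/n$. The information initially given to the rule does not depend on $\xi$.

For a query $x$, put $v_i=1/(m_i+\epsilon_0)\in(0,1]$. The Sherman–Morrison formula gives
$$z_i(x)=v_i(1-\Delta\,\xi_i),\qquad|\Delta|\le\omega|\xi^\top v|/n.$$
Call $x$ *uninformative* if $\omega|\xi^\top v|/n\le\delta'$, where $\delta'>0$ is a small constant. By Hoeffding's (1963) inequality for sampling without replacement, a fixed $x$ fails to be uninformative with probability at most $2\exp\{-(\delta'/\omega)^2n\}$.

The queried quantities are, up to the known factor $S$,
$$\varsigma^2(x)=\sum_iz_i(x),\qquad S-\varsigma^2(x)=\frac1{1+\epsilon_0}\sum_ix_iz_i(x),\qquad-\frac{\partial\varsigma^2}{\partial x_i}=z_i(x)^2.$$
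If $\delta'$ is small enough, the answers computed from $Q=0$ are therefore admissible at every uninformative $x$. We give those answers at uninformative queries and exact answers otherwise.

Fix the rule's random choices, and consider the queries and output it produces when all answers come from $Q=0$. For $c<(\delta'/\omega)^2$, a union bound shows that all of these points are uninformative with probability $1-o(1)$. On this event the rule returns that same output $X$. Since $1/m\ge(3-m)/2$ for integers $m\ge1$, and $\sum_im_i\le3n/2$,
$$\varsigma^2(X)\ge(1-\delta')\sum_iv_i\ge\frac{1-\delta'}{1+\epsilon_0}\cdot\frac{3n}4.$$
The bound (E.1) tends to $2n/3$ as $\omega\to\infty$. Choose $\omega$ and $C$ large, and $\epsilon_0$ and $\delta'$ small. Averaging over $\xi$ yields an instance with expected ratio at least $9/8-\varepsilon$. ∎

### E.3 Proof of Theorem 3.6

We use Theorem 3.1 of Bhattiprolu et al. (2018), which adapts a reduction of Briët et al. (2017). Let $L_1$ and $L_2$ norms refer to the uniform probability measure on coordinates. For each $\varepsilon>0$, that theorem gives a polynomial-time map from 3-CNF formulas to symmetric $N\times N$ matrices $A$ with two properties:

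- If the formula is satisfiable, then $A\xi_0=\xi_0$ for some $\xi_0\in\{\pm1\}^N$.
- Otherwise, $\|Av\|_{L_1}\le(\sqrt{2/\pi}+\varepsilon)\|v\|_{L_2}$ for all $v$.

Choose $\varepsilon$ so that this constant is at most $0.8$. In Section E.1, take $n=2N$, $\epsilon_0=0.001$ and
$$Q=\begin{pmatrix}A^2&-A^2\\-A^2&A^2\end{pmatrix}.$$
If the formula is satisfiable, then $\xi=(\xi_0,-\xi_0)$ has $Q\xi=2\xi$. By (E.1), some feasible allocation has $\varsigma^2\le0.7n$.

Suppose that the formula is unsatisfiable. For $v\in[-1,1]^N$,
$$\|Av\|_{L_2}^2\le\|A(Av)\|_{L_1}\le0.8\,\|Av\|_{L_2},$$
so $v^\top A^2v\le0.64N$. Hence $f^\top Qf\le1.28n$ for every $f\in\{\pm1\}^n$.

Given a feasible allocation, put $f_i=1$ if $m_i=1$ and $f_i=-1$ otherwise. Let $w_i=17/24+f_i/8$, which equals $5/6$ or $7/12$. Then
$$2w_i-m_iw_i^2\ge\tfrac{35}{72}(3-m_i).$$
Equality holds for $m_i=1,2$, and the larger values follow from $(7/12)^2\le35/72$. Therefore
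$$\mathbf 1^\top(M+Q)^{-1}\mathbf 1\ge2\,\mathbf 1^\top w-w^\top(M+Q)w\ge\frac{35}{48}n-\frac{1.28}{64}n>0.7091n.$$
Since $M+\epsilon_0I+Q\preceq1.001(M+Q)$, every feasible allocation has $\varsigma^2>0.708n$.

It now suffices to show that, for a satisfiable formula, each algorithm in the theorem must return an allocation with $\varsigma^2<0.708n$. This condition can be checked in rational arithmetic.

*Part 1.* Choose $C$ in Section E.1 so that $G'(1)/G'(0)\le1.001$. A $1.01$-approximation then has $\varsigma^2\le1.01\cdot1.001\cdot0.7n<0.708n$.

*Part 2.* Take $\sigma^2=n$, and put $H=y^2/n$ and $v=\varsigma^2/n\le1$. A Gaussian integral gives
$$2\pi n\,U_{\rm fr}=\frac{e^{-H/(1+2v)}}{\sqrt{1+2v}}-\frac{e^{-H/(1+v)}}{1+v}.$$
For $v\le0.7$, this is at most $e^{-H/2.4}$. For $0.708\le v\le1$ and $H\ge16$, it is at least
$$e^{-H/(1+2v)}\big(3^{-1/2}-e^{-H/6}\big)\ge\tfrac12e^{-H/2.416}.$$
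The ratio of these bounds exceeds any constant when $H$ is large.

*Part 3.* Again take $\sigma^2=n$. The reduction equals $G(\rho)-G(0)$, with $\rho=1-1.001v$. Let $\rho_1>\rho_2$ correspond to $v=0.7$ and $v=0.708$. By (E.2),
$$\frac{G(\rho_1)-G(0)}{G(\rho_2)-G(0)}\ge\frac{G(\rho_1)}{G(\rho_2)},$$
and the right side tends to infinity with $H$, uniformly in $n$. ∎

## F Proof of Proposition 3.7

It suffices to treat one target $f$ and then sum. Choose coordinates in which the latent vector is $Z\sim N(0,I)$ given the current data. A run at $\vartheta_i$ contributes an information matrix $H_i\succeq0$. Let $H(x)=\sum_ix_iH_i$. The current precision $I$ includes the earlier runs, so $\sum_iH_i\preceq\sum_ia_iH_i\preceq I$.

For $H\succeq0$, interpret $v^\top H^{-1}v$ as $\sup_w(2v^\top w-w^\top Hw)$. This is jointly convex in $(v,H)$ and nonincreasing in $H$. Define
$$\Psi(H)=\inf_{g\text{ polynomial}}\ \mathbb E\big[\{f(Z)-g(Z)\}^2+\nabla g(Z)^\top H^{-1}\nabla g(Z)\big].$$
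Partial minimization preserves convexity, so $F^\circ(x)=\Psi(H(x))$ is convex and nonincreasing.

Work in an eigenbasis of $H=H(x)$, with eigenvalues $h_k$. Let $c_\alpha$ be the squared Hermite coefficients of $f$ in this basis, and let $\ell_\alpha=\sum_k\alpha_k/h_k$. The minimization separates over Hermite coefficients. Together with the argument of Lemma 3.1, this gives
$$\Psi(H)=\sum_\alpha c_\alpha\frac{\ell_\alpha}{1+\ell_\alpha},\qquad U(x)=\sum_\alpha c_\alpha\Big\{1-\prod_k(1+1/h_k)^{-\alpha_k}\Big\}.$$
Since $1+\ell_\alpha\le\prod_k(1+1/h_k)^{\alpha_k}\le e^{\ell_\alpha}$ and $\sup_{\ell>0}(1-e^{-\ell})(1+\ell)/\ell=1.298\ldots$, the first claim follows.

For the second, let $H'=H(\lfloor x\rfloor)$, so that $H(x)\preceq H'+I$. In an eigenbasis of $H'$, with eigenvalues $h'_k$, put $\ell=\sum_k\alpha_k/(1+h'_k)$. Then
$$1-\prod_k\Big(1-\frac1{1+h'_k}\Big)^{\alpha_k}\le\min\{1,\ell\}\le\frac{2\ell}{1+\ell}.$$
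Summing over $\alpha$ gives $U(\lfloor x\rfloor)\le2\Psi(H'+I)\le2F^\circ(x)$. ∎
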